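# A Short Proof of Bootstrap Validity for Kernel Gradient Flow Confidence Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Chen and Lin (2026) proved that a Gaussian multiplier bootstrap gives asymptotically exact simultaneous confidence bands for continuous and discrete kernel gradient flow. We give a short proof of their theorem under the same assumptions, for every source condition $s>1/\beta$ and every training time $t\asymp n^\theta$ with $1/s<\theta<\beta$. The proof conditions on the design. One perturbation inequality controls both the bias and the covariance, and one Gaussian comparison handles both the estimator and its bootstrap. Only two standard concentration inequalities are quoted. The argument also recovers their supremum-norm rate and gives an explicit exponent for the bootstrap error.

## 1 Introduction

Kernel gradient flow fits a regression function by descending the squared loss in a reproducing kernel Hilbert space (RKHS) and stopping early. To turn the fit into a simultaneous confidence band, one needs the distribution of its largest studentized error. The main theorem of Cheng, Chen and Lin (2026, Section 4.2) says that a multiplier bootstrap approximates this distribution at a polynomial rate, even when the regression function lies outside the RKHS.

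Their proof first replaces the estimator by a sum of i.i.d. random functions. This Bahadur representation rests on contour integrals and on operator estimates in interpolation spaces. They then compute the entropy of the resulting function class and invoke two coupling theorems for empirical processes.

These steps can be avoided. Given the design, the estimator is already a weighted sum of independent errors, and its bootstrap is a sum with the same weights. It is enough to know the bias, the size of the weights and their inner products. Our proof has two parts.

**(I) One comparison of the empirical and population flows.** The difference of the two flows solves a linear equation, so Duhamel's formula bounds it (Lemma 4). Applied to the kernel sections, this bound gives the covariance. Applied to the regression function, it gives the bias for all $s>1/\beta$ at once. Continuous and discrete time are treated together.

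**(II) One Gaussian comparison, used twice.** On a finite net, the estimator and the bootstrap are compared with the same Gaussian vector (Lemma 9). We prove this comparison and the anti-concentration bound it needs from a single logistic function, without truncating the noise.

The only quoted results beyond textbook facts are the operator Bernstein inequality and Rosenthal's inequality, both stated in Appendix C.1. No result of Cheng, Chen and Lin is used.

### 1.1 Related works

The estimator, the band and the assumptions below are those of Cheng, Chen and Lin (2026), as are Theorems 1 and 2 apart from the explicit error rates in Theorem 2. We know of no other proof of their bootstrap theorem. The couplings they use are due to Chernozhukov, Chetverikov and Kato (2014, 2016). Singh and Vijaykumar (2023) study bootstrap bands for kernel ridge regression.

Lin and Rosasco (2017) bound the mean squared error of gradient methods by unrolling the difference between the sample and population iterations in regularized norms. Lemma 4 is their device, which we apply to the covariance as well as to the bias. Dombry and Duchamps (2026) use a perturbation of the flow to prove a functional central limit theorem on bounded time intervals. Our use of the embedding condition follows Fischer and Steinwart (2020). Working directly with the weights of a linear smoother is classical for bootstrap bands; see Neumann and Polzehl (1998).

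Lemmas 8 and 9 are not new results. Lemma 8 is an anti-concentration bound of the kind proved by Nazarov (2003) and Chernozhukov, Chetverikov and Kato (2015), and we derive it by a soft-maximum calculation like that of Chatterjee (2005). Lemma 9 follows the Slepian–Stein method of Chernozhukov, Chetverikov and Kato (2013). Logistic smoothing and the exchange of a summand with an independent copy appear in Chernozhukov, Chetverikov, Kato and Koike (2026), who obtain much sharper rates. Any polynomial rate suffices here, which keeps the proofs short.

## 2 Background

### 2.1 The regression problem

Let $\mathcal X\subset\mathbb R^d$ be compact. The data $\mathbb D_n=\{(x_i,y_i)\}_{i\le n}$ are i.i.d., with $x_i\sim\mu$ and $y_i=f^*(x_i)+\varepsilon_i$. Write $X=(x_1,\dots,x_n)$.

**Assumption 1 (Noise).** Almost surely, $\mathbb E[\varepsilon\mid x]=0$ and $\mathbb E[|\varepsilon|^m\mid x]\le\frac12m!\,\sigma^2L^{m-2}$ for all integers $m\ge2$, where $\sigma>0$.

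### 2.2 Reproducing kernel Hilbert space

The kernel $k$ satisfies $k(x,x)\le\kappa^2$ and has the Mercer expansion $k(x,x')=\sum_j\lambda_je_j(x)e_j(x')$ on $\mathcal X^2$. Here $\lambda_1\ge\lambda_2\ge\dots>0$, $(e_j)$ is an orthonormal basis of $L^2(\mu)$, and $(\sqrt{\lambda_j}e_j)$ is an orthonormal basis of the RKHS $\mathcal H$. Unmarked norms and inner products are those of $\mathcal H$. With $k_x=k(x,\cdot)$, define
$$T=\int k_z\otimes k_z\,\mu(dz),\qquad T_X=\frac1n\sum_{i=1}^nk_{x_i}\otimes k_{x_i}.$$
Both are self-adjoint on $\mathcal H$ with spectrum in $[0,\kappa^2]$, and $Te_j=\lambda_je_j$.

**Assumption 2 (Eigenvalue decay).** $\lambda_j\asymp j^{-\beta}$.

Since $\sum_j\lambda_j\le\kappa^2$, this forces $\beta>1$.

**Assumption 3 (Hölder continuity).** The kernel is $2h$-Hölder on $\mathcal X^2$ with constant $L_k$, for some $h\in(0,\frac12]$.

### 2.3 Interpolation spaces

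**Assumption 4 (Source condition).** For some $s>1/\beta$, we have $f^*=\sum_jc_j\lambda_j^{s/2}e_j$ with $\sum_jc_j^2\le R^2$.

**Assumption 5 (Embedding index $1/\beta$).** For every $\alpha>1/\beta$,
$$M_\alpha^2:=\sup_x\sum_j\lambda_j^\alpha e_j(x)^2<\infty.$$

The series for $f^*$ then converges uniformly, and $f^*$ denotes this continuous version.

### 2.4 Kernel gradient flow estimators

For the continuous flow, put $\eta=0$ and $\psi_u(r)=e^{-ur}$ for $u\ge0$. For the discrete flow with learning rate $\eta>0$, put $\psi_u(r)=(1-\eta r)^{u/\eta}$ for $u\in\{0,\eta,2\eta,\dots\}$. In both cases let $\varphi_u(r)=(1-\psi_u(r))/r$, with $\varphi_u(0)=u$.

**Assumption 6 (Learning rate).** $\eta<1/(2\kappa^2)$.

The estimator at training time $t$ is $\hat f_t=\varphi_t(T_X)\frac1n\sum_iy_ik_{x_i}$. Since $\varphi_t(T_X)$ is self-adjoint,
$$\hat f_t(x)=\frac1n\sum_{i=1}^nw_x(x_i)\,y_i,\qquad w_x:=\varphi_t(T_X)k_x.\tag{1}$$

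All results below hold for both flows. Constants $C$ may depend on the fixed quantities in the assumptions (including $\mathcal X$ and the $M_\alpha$), on $\theta$ and the constants in $t\asymp n^\theta$, and on the parameters chosen in each statement. They never depend on $n$.

## 3 Convergence Rate of the Supremum-Norm Error

The following bound will be used to control the residuals.

**Theorem 1 (Supremum-norm error).** *Let Assumptions 1–6 hold, and let $t\asymp n^\theta$ with $0<\theta<\beta$. For any $\epsilon>0$ and $p\ge1$, with probability at least $1-Cn^{-p}$,*
$$\|\hat f_t-f^*\|_\infty\le Cn^{\epsilon}\Big(t^{-(s-1/\beta)/2}+\sqrt{t^{1/\beta}/n}\Big).$$

The proof is in Appendix A. For $\alpha>1/\beta$, the choice $\epsilon=\theta(\alpha-1/\beta)/2$ gives $Ct^{-(s-\alpha)/2}+C\sqrt{t^\alpha/n}$, which recovers the rate of Cheng, Chen and Lin.

## 4 Inference for Kernel Gradient Flow

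### 4.1 Crucial quantities

Let $v_x=\varphi_t(T)k_x$ and $\hat\varepsilon_i=y_i-\hat f_t(x_i)$. The population covariance and the variance estimate are
$$C_t(x,x')=\sigma^2\int v_xv_{x'}\,d\mu,\qquad \widehat C_{n,t}(x,x)=\frac1n\sum_iw_x(x_i)^2\hat\varepsilon_i^2.$$
Let $g_1,\dots,g_n$ be independent standard Gaussians, independent of the data. The statistic and its bootstrap are
$$Z_{n,t}=\sup_x\frac{\sqrt n\,|\hat f_t(x)-f^*(x)|}{\widehat C_{n,t}(x,x)^{1/2}},\qquad \widehat Z_{n,t}=\sup_x\frac{|\sum_iw_x(x_i)\hat\varepsilon_ig_i|}{(n\,\widehat C_{n,t}(x,x))^{1/2}}.$$
They may be defined arbitrarily if a denominator vanishes.

### 4.2 Simultaneous confidence band

**Assumption 7 (Variance lower bound).** For some $c_0>0$, $C_t(x,x)\ge c_0\sigma^2t^{1/\beta}$ for all $x\in\mathcal X$.

**Theorem 2 (Bootstrap validity).** *Let Assumptions 1–7 hold, with $\mathbb E[\varepsilon^2\mid x]=\sigma^2$ almost surely. Let $t\asymp n^\theta$ with $1/s<\theta<\beta$, and put*
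$$\varrho=\min\{1-\theta/\beta,\ \theta s-1,\ \theta\}>0.$$
*For any $0<c<\varrho/8$ and $p\ge1$, with probability at least $1-Cn^{-p}$,*
$$\sup_{a\in\mathbb R}\Big|\mathbb P(Z_{n,t}\le a)-\mathbb P(\widehat Z_{n,t}\le a\mid\mathbb D_n)\Big|\le Cn^{-c}.$$

This is the main theorem of Cheng, Chen and Lin, in which the two exponents are unspecified positive constants.

**Corollary 3 (Coverage and width).** *In the setting of Theorem 2, fix $\delta\in(0,1)$ and let $\hat r$ be the conditional $(1-\delta)$-quantile of $\widehat Z_{n,t}$. The band*
$$\hat f_t(x)\pm\hat r\,\big(\widehat C_{n,t}(x,x)/n\big)^{1/2},\qquad x\in\mathcal X,$$
*covers $f^*$ with probability within $Cn^{-c}$ of $1-\delta$. For any $\epsilon>0$, its width is at most $Cn^{\epsilon-(1-\theta/\beta)/2}$ with probability at least $1-Cn^{-p}$.*

As $\theta\downarrow1/s$, the width approaches the minimax order $n^{-(s\beta-1)/(2s\beta)}$ identified in their paper.

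### 4.3 Sketch of proof

Restrict the weights in (1) to a fine net and normalize them by $\sqrt{nC_t(x,x)}$. This gives vectors $\mathbf a_1,\dots,\mathbf a_n$ that depend only on the design. Let $G$ be a Gaussian vector whose covariance is the correlation matrix of $C_t$ on the net. We show
$$Z_{n,t}\approx\Big\|\sum_i\mathbf a_i\varepsilon_i\Big\|_\infty\approx\|G\|_\infty\approx\Big\|\sum_i\mathbf a_i\hat\varepsilon_ig_i\Big\|_\infty\approx\widehat Z_{n,t}.$$
The two outer steps are pathwise. The two inner steps are Lemma 9, applied given $X$ and given $\mathbb D_n$ respectively. Appendix B contains the details.

## 5 Discussions and Conclusion

Bootstrap validity follows from three properties of the smoother: its weights are individually small, their inner products are close to deterministic values, and its bias is negligible. Functions of $T_X$ are estimated only through the spectral theorem on $\mathcal H$, where $T_X$ is self-adjoint.

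We have not reproved the Bahadur representation or the minimax lower bound of Cheng, Chen and Lin, since Theorem 2 needs neither. We do not claim that the exponent $\varrho/8$ is sharp.

## Appendix A. Proof of Theorem 1

### A.1 Conventions and elementary bounds

Dividing the responses by $\sigma$, we assume $\sigma=1$. Fix a small $\iota>0$, and choose $\alpha\in(1/\beta,\min\{s,1\})$ with $\theta(\alpha-1/\beta)\le\iota$. We use two conventions.

- $a\lesssim b$ means $a\le Cn^{O(\iota)}b$, where the constant in $O(\iota)$ is absolute and $C$ may depend on $\iota$.
- "With high probability" means with probability at least $1-Cn^{-p}$.

We take $\iota$ small in terms of $\theta,s,\beta$ and the exponents to be proved. We also take $n$ large, since bounded $n$ is covered by enlarging $C$. Put
$$D=t^{1/\beta},\qquad U=M_\alpha^2t^\alpha.$$
Then $U\lesssim D$, $\log n\lesssim1$, and $D/n\le Cn^{-(1-\theta/\beta)}$.

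Let $A=T+1/t$, and define the dual norms $\|f\|_\pm=\|A^{\pm1/2}f\|$. Since $r/(1+r)\le r^\alpha$ for $r\ge0$,
$$\|k_x\|_-^2=\sum_j\frac{t\lambda_j}{1+t\lambda_j}e_j(x)^2\le U,\qquad\text{and hence}\qquad\|f\|_\infty\le\sqrt U\,\|f\|_+.\tag{2}$$

For $0\le u\le t$ and $0\le r\le\kappa^2$, we have $0\le\psi_u(r)\le e^{-ur}$ and $0\le\varphi_u(r)\le\min\{u,1/r\}$. Therefore, for each fixed $a\ge0$,
$$(r+1/t)\varphi_u(r)\le2,\qquad(r+1/t)\psi_u(r)\le\frac C{1+u},\qquad r^a\psi_u(r)\le\frac C{(1+u)^a}.\tag{3}$$

Let $\nu$ be Lebesgue measure if $\eta=0$. If $\eta>0$, let $\nu$ give mass $\eta$ to each of $0,\eta,2\eta,\dots$. Splitting the integral at $t/2$ gives
$$\int_{[0,t)}\frac{(1+u)^{-a}}{1+t-u}\,\nu(du)\le Ct^{-a}\log t\qquad(0\le a\le1).\tag{4}$$

### A.2 Comparison of the two flows

Put $\chi=\|A^{-1/2}(T_X-T)A^{-1/2}\|$. If $\chi\le\frac12$, then $T_X+1/t\succeq A/2$, that is, $\|(T_X+1/t)^{-1/2}A^{1/2}\|^2\le2$. The spectral theorem then gives, for continuous $\phi$,
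$$\|\phi(T_X)f\|_+\le2\sup_{0\le r\le\kappa^2}(r+1/t)|\phi(r)|\cdot\|f\|_-.\tag{5}$$
The same bound holds for $T$ without the factor $2$.

**Lemma 4 (Duhamel bound).** *Suppose $\chi\le\frac12$. For $b,b'\in\mathcal H$, put $\zeta_u=b'-b-(T_X-T)\varphi_u(T)b$. Then*
$$\|\varphi_t(T_X)b'-\varphi_t(T)b\|_+\le C\int_{[0,t)}\frac{\|\zeta_u\|_-}{1+t-u}\,\nu(du).$$

**Proof.** Let $\partial$ be the derivative in $u$ if $\eta=0$, and the forward difference quotient with step $\eta$ otherwise. In both cases $\partial\varphi_u(r)=1-r\varphi_u(r)$. Hence $d_u=\varphi_u(T_X)b'-\varphi_u(T)b$ satisfies $\partial d_u=-T_Xd_u+\zeta_u$ and $d_0=0$. The solution is
$$d_t=\int_{[0,t)}\psi_{t-\eta-u}(T_X)\,\zeta_u\,\nu(du).$$
Now apply (5) and the second bound in (3). ∎

### A.3 Weights and bias

Let $\tilde f_t(x)=\frac1n\sum_iw_x(x_i)f^*(x_i)$ and $\bar s=\min\{s,2\}$.

**Lemma 5.** *We have $\sup_xC_t(x,x)\lesssim D$. There is an event $\mathcal E$ of high probability, determined by $X$, on which, for all $x,x'\in\mathcal X$,*
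$$\|w_x\|_\infty\lesssim D,\qquad\Big|\frac1n\sum_iw_x(x_i)w_{x'}(x_i)-C_t(x,x')\Big|\lesssim D\sqrt{D/n},\tag{6}$$
*and*
$$\|\tilde f_t-f^*\|_\infty\lesssim\sqrt{D/n}\,\Big(\sqrt{nt^{-s}}+\sqrt{Dt^{-\bar s}}+\sqrt{D/n}\Big).\tag{7}$$

**Proof.** *The design.* Let $B_i=(A^{-1/2}k_{x_i})\otimes(A^{-1/2}k_{x_i})$. By (2), $\|B_i\|=\operatorname{tr}B_i\le U$. Hence $\mathbb EB_i^2\preceq V:=UA^{-1}T$, where $\operatorname{tr}V\le U^2$ and $U\lambda_1/(1+\lambda_1)\le\|V\|\le U$. Lemma 6 with $\tau=p\log n$ shows that, with high probability,
$$\chi\lesssim\sqrt{D/n},\qquad\text{and in particular}\qquad\chi\le\tfrac12.$$

*The weights.* By (2), (3) and (5),
$$\|w_x\|_+\le4\sqrt U,\qquad\|\varphi_u(T)k_x\|_+\le2\sqrt U\quad(u\le t).$$
Thus $\|w_x\|_\infty\le4U$ and $C_t(x,x)=\langle v_x,Tv_x\rangle\le4U$.

Apply Lemma 4 with $b=b'=k_x$. Here $\|\zeta_u\|_-\le2\chi\sqrt U$, so (4) gives $\|w_x-v_x\|_+\lesssim\chi\sqrt U$. The difference in (6) is
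$$\langle w_x,T_Xw_{x'}\rangle-\langle v_x,Tv_{x'}\rangle=\langle w_x,(T_X-T)w_{x'}\rangle+\langle w_x-v_x,Tw_{x'}\rangle+\langle v_x,T(w_{x'}-v_{x'})\rangle.$$
Since $0\preceq T\preceq A$, each of the three terms is $\lesssim\chi U$ in absolute value. This proves (6).

*The bias.* Apply Lemma 4 with $b=\int f^*(z)k_z\,\mu(dz)$ and $b'=\frac1n\sum_if^*(x_i)k_{x_i}$. Both belong to $\mathcal H$ even when $f^*$ does not, and $\varphi_t(T_X)b'=\tilde f_t$. Put
$$r_u=f^*-\varphi_u(T)b=\sum_j\psi_u(\lambda_j)c_j\lambda_j^{s/2}e_j.$$
By (3) and the Cauchy–Schwarz inequality,
$$\|r_u\|_{L^2(\mu)}\le C(1+u)^{-s/2},\qquad\|r_u\|_\infty\le C(1+u)^{-(s-\alpha)/2}.\tag{8}$$
The forcing term is a centered i.i.d. average:
$$\zeta_u=\frac1n\sum_ir_u(x_i)k_{x_i}-\int r_u(z)k_z\,\mu(dz).$$
By (2) and (8), $\|r_u(x_i)k_{x_i}\|_-$ is at most $C\sqrt U$ and has second moment at most $CU(1+u)^{-\bar s}$. For any fixed $q\ge2$, Lemma 7 therefore gives
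$$\big(\mathbb E\|\zeta_u\|_-^q\big)^{1/q}\le C\sqrt U\,\big(n^{-1/2}(1+u)^{-\bar s/2}+n^{-1}\big).$$

By Minkowski's inequality and (4), the integral in Lemma 4 has $L^q$ norm $\lesssim\sqrt D\,(n^{-1/2}t^{-\bar s/2}+n^{-1})$. By Markov's inequality with $q=p/\iota$, the integral itself obeys this bound with high probability. Then (2) yields
$$\|\tilde f_t-\varphi_t(T)b\|_\infty\lesssim D\,(n^{-1/2}t^{-\bar s/2}+n^{-1}).$$
Adding $\|r_t\|_\infty\lesssim\sqrt D\,t^{-s/2}$ proves (7). ∎

### A.4 Final proof of Theorem 1

Choose a deterministic net $z_1,\dots,z_N\in\mathcal X$ with $N\le Cn^{d(\beta+2)/h}$, such that every $x$ has a nearest net point $z_{j(x)}$ with $|x-z_{j(x)}|^h\le n^{-\beta-2}$. We have $\|k_x-k_{x'}\|^2\le2L_k|x-x'|^{2h}$ and $\|\varphi_t(T_X)\|\le t\le Cn^\beta$. Hence
$$\|w_x-w_{z_{j(x)}}\|_\infty\le\kappa\|w_x-w_{z_{j(x)}}\|\le Cn^{-2}.\tag{9}$$

Condition on a design in $\mathcal E$. The errors remain independent and centered, and Lemma 5 gives $\frac1n\sum_iw_{z_j}(x_i)^2\lesssim D$. By the maximal inequality (14), with high probability,
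$$\max_i|\varepsilon_i|\lesssim1,\qquad\max_j\Big|\frac1n\sum_iw_{z_j}(x_i)\varepsilon_i\Big|\lesssim\sqrt{D/n}.$$
By (1) and (9), $\|\hat f_t-\tilde f_t\|_\infty\lesssim\sqrt{D/n}$. Adding (7), and using $Dt^{-\bar s}\le1$ and $D/n\le1$, completes the proof. ∎

## Appendix B. Proof of Theorem 2

Keep the conventions and the net of Appendix A, and put $\omega=n^{-\varrho/2}$. Each of the three terms in parentheses in (7) is at most $C\omega$. For the middle one, note that $Dt^{-\bar s}=(D/n)(nt^{-s})$ if $s\le2$, and $Dt^{-\bar s}\le1/t$ if $s>2$.

Define
$$a_i(x)=\frac{w_x(x_i)}{\sqrt{nC_t(z_{j(x)},z_{j(x)})}},\qquad a_{ij}=a_i(z_j),\qquad\mathbf a_i=(a_{ij})_{j\le N}.$$
Let $G\sim N(0,\Sigma)$, where $\Sigma_{jl}=C_t(z_j,z_l)/\sqrt{C_t(z_j,z_j)C_t(z_l,z_l)}$. Let $H$ be the distribution function of $\|G\|_\infty$; it does not depend on the data.

**Step 1: the coefficients.** On $\mathcal E$, Assumption 7 and (6) give
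$$\max_{i,j}|a_{ij}|\lesssim\omega,\qquad\max_{j,l}\Big|\sum_ia_{ij}a_{il}-\Sigma_{jl}\Big|\lesssim\omega.\tag{10}$$
In particular, $\sum_ia_{ij}^2\le2$.

Apply (14), given $X$, to $(\varepsilon_i)$ and to $(\varepsilon_i^2-1)$. Together with Theorem 1, this gives an event $\mathcal F\subset\mathcal E$ of high probability, determined by $\mathbb D_n$, on which
$$\max_i|\varepsilon_i|\lesssim1,\qquad\Big\|\sum_i\mathbf a_i\varepsilon_i\Big\|_\infty\lesssim1,$$
$$\max_{j,l}\Big|\sum_ia_{ij}a_{il}(\varepsilon_i^2-1)\Big|\lesssim\omega,\qquad\max_i|\hat\varepsilon_i-\varepsilon_i|\lesssim\omega.$$
On $\mathcal F$ we thus have $\max_i|\hat\varepsilon_i^2-\varepsilon_i^2|\lesssim\omega$. Since $\sum_i|a_{ij}a_{il}|\le2$, it follows that
$$\max_{i,j}|a_{ij}\hat\varepsilon_i|\lesssim\omega,\qquad\max_{j,l}\Big|\sum_ia_{ij}a_{il}\hat\varepsilon_i^2-\Sigma_{jl}\Big|\lesssim\omega.\tag{11}$$

**Step 2: studentization and the net.** By (9), $|a_i(x)-a_{i,j(x)}|\le Cn^{-2}$. Combining this with (11) for $j=l$ shows that on $\mathcal F$, uniformly in $x$,
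$$\bigg|\frac{\widehat C_{n,t}(x,x)}{C_t(z_{j(x)},z_{j(x)})}-1\bigg|=\Big|\sum_ia_i(x)^2\hat\varepsilon_i^2-1\Big|\lesssim\omega.\tag{12}$$

For $v\in\mathbb R^n$, define
$$S(v)=\sup_x\frac{|\sum_iw_x(x_i)v_i|}{(n\,\widehat C_{n,t}(x,x))^{1/2}}=\sup_x\frac{|\sum_ia_i(x)v_i|}{(\sum_ia_i(x)^2\hat\varepsilon_i^2)^{1/2}}.$$
Replacing $x$ by $z_{j(x)}$ changes the last numerator by at most $C\|v\|_\infty/n$, and (12) controls the denominator. Hence on $\mathcal F$, for every $v$,
$$\bigg|S(v)-\Big\|\sum_i\mathbf a_iv_i\Big\|_\infty\bigg|\lesssim\omega\Big(\Big\|\sum_i\mathbf a_iv_i\Big\|_\infty+\|v\|_\infty\Big).\tag{13}$$

**Step 3: the statistic.** By (12) and Assumption 7, $\widehat C_{n,t}(x,x)\ge c_0D/2$ on $\mathcal F$. So (1) and (7) give $|Z_{n,t}-S(\varepsilon)|\lesssim\omega$, where $\varepsilon=(\varepsilon_i)_i$. By (13),
$$\bigg|Z_{n,t}-\Big\|\sum_i\mathbf a_i\varepsilon_i\Big\|_\infty\bigg|\lesssim\omega\qquad\text{on }\mathcal F.$$

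Expanding the exponential in Assumption 1 shows that $\mathbb E[e^{|\varepsilon_i|/K}\mid X]\le2$ for $K=2\max\{L,1\}$. For each design in $\mathcal E$, Lemma 9 therefore applies with the bounds (10). Averaging over $X$ gives
$$\sup_a\bigg|\mathbb P\Big(\Big\|\sum_i\mathbf a_i\varepsilon_i\Big\|_\infty\le a\Big)-H(a)\bigg|\lesssim\omega^{1/4}.$$
By Lemma 8, $H$ has Lipschitz constant $\lesssim1$. The last two displays and $\mathbb P(\mathcal F^c)\le C/n$ now yield
$$\sup_a|\mathbb P(Z_{n,t}\le a)-H(a)|\lesssim\omega^{1/4}.$$

**Step 4: the bootstrap.** Fix data in $\mathcal F$, and put $v_i=\hat\varepsilon_ig_i$, so that $\widehat Z_{n,t}=S(v)$. By (11) and (14), with high conditional probability, $\|v\|_\infty\lesssim1$ and $\|\sum_i\mathbf a_iv_i\|_\infty\lesssim1$. In that case (13) shows that $\widehat Z_{n,t}$ differs from $\|\sum_i\mathbf a_i\hat\varepsilon_ig_i\|_\infty$ by $\lesssim\omega$.

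Apply Lemma 9 to the vectors $\mathbf a_i\hat\varepsilon_i$ and the variables $g_i$, with $K=2$ and the bounds (11). Using Lemma 8 as in Step 3, we get
$$\sup_a|\mathbb P(\widehat Z_{n,t}\le a\mid\mathbb D_n)-H(a)|\lesssim\omega^{1/4}\qquad\text{on }\mathcal F.$$

Since $\omega^{1/4}=n^{-\varrho/8}$, taking $\iota$ small enough makes the bounds of Steps 3 and 4 at most $Cn^{-c}$. The triangle inequality proves Theorem 2. ∎

**Proof of Corollary 3.** Let $q_n=Cn^{-c}$ bound the distances in Steps 3 and 4. For large $n$, continuity of $H$ gives $r_\pm$ with $H(r_\pm)=1-\delta\pm2q_n$. Step 4 shows that $r_-\le\hat r\le r_+$ on $\mathcal F$. By Step 3,
$$|\mathbb P(Z_{n,t}\le\hat r)-(1-\delta)|\le3q_n+\mathbb P(\mathcal F^c),$$
which is the coverage statement. Markov's inequality gives $r_+\le\mathbb E\|G\|_\infty/(\delta-2q_n)\lesssim1$. By (12) and Lemma 5, $\widehat C_{n,t}(x,x)\lesssim D$ on $\mathcal F$. So the width is $\lesssim\sqrt{D/n}$ on $\mathcal F$. ∎

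## Appendix C. Auxiliary Results

### C.1 Concentration inequalities

**Lemma 6 (Operator Bernstein inequality; Fischer and Steinwart, 2020, Theorem 27).** *Let $B_1,\dots,B_n$ be i.i.d. self-adjoint Hilbert–Schmidt operators on a separable Hilbert space. Suppose $\|B_i\|\le U$ and $\mathbb EB_i^2\preceq V$, where $V\ne0$ is of trace class. Put $\Lambda=\log(2e\operatorname{tr}V/\|V\|)$. There is an absolute constant $C_0$ such that, for $\tau\ge1$, with probability at least $1-2e^{-\tau}$,*
$$\Big\|\frac1n\sum_iB_i-\mathbb EB_1\Big\|\le C_0\bigg(\frac{U\tau\Lambda}n+\sqrt{\frac{\|V\|\tau\Lambda}n}\bigg).$$

**Lemma 7 (Rosenthal's inequality; Pinelis, 1994, Theorem 4.1).** *Let $Y_1,\dots,Y_n$ be independent and centered in a separable Hilbert space. For $q\ge2$,*
$$\Big(\mathbb E\Big\|\sum_iY_i\Big\|^q\Big)^{1/q}\le C_q\bigg[\Big(\sum_i\mathbb E\|Y_i\|^2\Big)^{1/2}+\Big(\mathbb E\max_i\|Y_i\|^q\Big)^{1/q}\bigg].$$

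We also use a scalar consequence. Let $\xi_i$ be independent and centered, with $\mathbb E|\xi_i|^q$ bounded by a constant for each $q$. Since $\sum_i|v_i|^q\le\|v\|_2^q$, Lemma 7 bounds the $L^q$ norm of $\sum_iv_i\xi_i$ by $C\|v\|_2$. Let $\mathcal V\subset\mathbb R^n$ be a deterministic set whose size is at most a fixed polynomial in $n$. Markov's inequality with large $q$ and a union bound show that, with high probability,
$$\Big|\sum_iv_i\xi_i\Big|\le n^\iota\|v\|_2\qquad\text{for all }v\in\mathcal V.\tag{14}$$
Taking the coordinate vectors gives $\max_i|\xi_i|\le n^\iota$.

### C.2 Gaussian approximation

Here $G\sim N(0,\Sigma)$ is any Gaussian vector in $\mathbb R^N$ with unit variances, and $H$ is the distribution function of $\|G\|_\infty$.

In both proofs we replace each vector $z\in\mathbb R^N$ by $(z,-z)\in\mathbb R^{2N}$. This preserves the hypotheses and turns $\|z\|_\infty$ into $\max_jz_j$. For $\gamma>0$ and $y\in\mathbb R$, put
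$$F(z)=\frac1{1+\sum_je^{\gamma(z_j-y)}},\qquad\pi_j(z)=e^{\gamma(z_j-y)}F(z).$$
Then $\sum_j\pi_j=1-F\le1$, and
$$\partial_jF=-\gamma F\pi_j,\qquad\partial_l\pi_j=\gamma\pi_j(\mathbf 1_{j=l}-\pi_l),\qquad\pi_j(z+v)\le e^{2\gamma\|v\|_\infty}\pi_j(z).\tag{15}$$

**Lemma 8 (Anti-concentration).** *$H$ is Lipschitz with constant $\mathbb E\|G\|_\infty\le\sqrt{2\log(2N)}$.*

**Proof.** The bound on $\mathbb E\|G\|_\infty$ is the usual Gaussian maximal inequality. Gaussian integration by parts, with $\Sigma_{jj}=1$ and $\Sigma_{jl}\le1$, gives
$$\mathbb E\|G\|_\infty\ge\mathbb E\sum_jG_j\pi_j(G)=\gamma\,\mathbb E\Big[\sum_j\pi_j-\sum_{j,l}\Sigma_{jl}\pi_j\pi_l\Big]\ge\gamma\,\mathbb E[F(1-F)]=\frac d{dy}\mathbb EF(G)\ge0.$$
No $G_j$ has an atom, so $\mathbb EF(G)\to H(y)$ as $\gamma\to\infty$. The Lipschitz bound passes to the limit. ∎

**Lemma 9 (Gaussian comparison).** *Let $\xi_1,\dots,\xi_n$ be independent, with mean $0$, variance $1$ and $\mathbb Ee^{|\xi_i|/K}\le2$ for some $K\ge1$. Let $\mathbf a_1,\dots,\mathbf a_n\in\mathbb R^N$ be deterministic, with*
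$$\max_{i,j}|a_{ij}|\le\Delta,\qquad\max_{j,l}\Big|\sum_ia_{ij}a_{il}-\Sigma_{jl}\Big|\le\Delta.$$
*Then, with $\ell=\log(4nN)$,*
$$\sup_y\bigg|\mathbb P\Big(\Big\|\sum_i\mathbf a_i\xi_i\Big\|_\infty\le y\Big)-H(y)\bigg|\le C_K\,\ell^3\Delta^{1/4}+\frac2n.$$

**Proof.** Take $\gamma=\Delta^{-1/4}$. We may assume $8K\ell\gamma\Delta\le1$, since otherwise the claim is trivial for large $C_K$. In particular $\Delta\le1$ and $\sum_ia_{ij}^2\le2$.

*Derivatives.* Let $\nabla_a$ denote differentiation along $a$, and put $m_r=\sum_j\pi_ja_j^r$. From (15),
$$\partial_{jl}F=\gamma^2F\,(2\pi_j\pi_l-\mathbf 1_{j=l}\pi_j),\qquad\nabla_a^3F=\gamma^3F\,\big(6m_1(m_2-m_1^2)-m_3\big).$$
Since $|m_1|\le\|a\|_\infty$, $m_1^2\le m_2$ and $|m_3|\le\|a\|_\infty m_2$,
$$\sum_{j,l}|\partial_{jl}F|\le3\gamma^2,\qquad|\nabla_a^3F|\le7\gamma^3\|a\|_\infty\sum_j\pi_ja_j^2.\tag{16}$$

*Interpolation.* Take $G$ independent of $(\xi_i)$. Put $W=\sum_i\mathbf a_i\xi_i$ and $W_\tau=\sqrt\tau\,W+\sqrt{1-\tau}\,G$. For $0<\tau<1$, Gaussian integration by parts gives
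$$2\frac d{d\tau}\mathbb EF(W_\tau)=\frac1{\sqrt\tau}\sum_i\mathbb E[\xi_i\nabla_{\mathbf a_i}F(W_\tau)]-\sum_{j,l}\Sigma_{jl}\,\mathbb E\,\partial_{jl}F(W_\tau).$$
Let $(\xi_i')$ be a copy of $(\xi_i)$, independent of everything else, and put $M=\max_i\max\{|\xi_i|,|\xi_i'|\}$. Exchange $\xi_i$ with $\xi_i'$, and expand to first order around $W_\tau$:
$$\mathbb E[\xi_i\nabla_{\mathbf a_i}F(W_\tau)]=\mathbb E\big[\xi_i'\,\nabla_{\mathbf a_i}F\big(W_\tau+\sqrt\tau(\xi_i'-\xi_i)\mathbf a_i\big)\big]=\sqrt\tau\,\mathbb E\nabla_{\mathbf a_i}^2F(W_\tau)+\mathbb E[\xi_i'R_i].$$
Here we used that $\xi_i'$ has mean $0$ and variance $1$ and is independent of $(W_\tau,\xi_i)$. By (15) and (16), the Taylor remainder satisfies
$$|R_i|\le14\,\tau\gamma^3\Delta\,M^2e^{4\gamma\Delta M}\sum_j\pi_j(W_\tau)a_{ij}^2.$$
Sum over $i$, using $\sum_j\pi_j\sum_ia_{ij}^2\le2$ and $\sum_i\nabla_{\mathbf a_i}^2F=\sum_{j,l}(\sum_ia_{ij}a_{il})\partial_{jl}F$. This gives
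$$2\Big|\frac d{d\tau}\mathbb EF(W_\tau)\Big|\le3\gamma^2\Delta+28\gamma^3\Delta\,\mathbb E[M^3e^{4\gamma\Delta M}].$$

Now $\mathbb Ee^{M/K}\le4n$, so Jensen's inequality gives $\mathbb Ee^{M/(K\ell)}\le e$. Also $4\gamma\Delta\le1/(2K\ell)$ and $M^3\le6(2K\ell)^3e^{M/(2K\ell)}$. Hence $\mathbb E[M^3e^{4\gamma\Delta M}]\le C_K\ell^3$. Integrating in $\tau$, we obtain, uniformly in $y$,
$$|\mathbb EF(W)-\mathbb EF(G)|\le C_K\ell^3\Delta^{1/4}.$$

*Removing the smoothing.* Since $2Ne^{-\ell}\le1/n$,
$$\mathbf 1\{\max_jz_j\le y-\ell/\gamma\}-\frac1n\ \le\ F(z)\ \le\ \mathbf 1\{\max_jz_j\le y+\ell/\gamma\}+\frac1n.$$
By Lemma 8, shifting the argument of $H$ by $2\ell/\gamma$ changes its value by at most $2\sqrt2\,\ell^{3/2}\Delta^{1/4}$. Combining this with the last two displays proves the lemma. ∎
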